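# A short proof of the intrinsic volume formulas for the cones over the cube and the crosspolytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Seidel computed all conic intrinsic volumes of the cones over the cube and the regular crosspolytope. We prove their theorem from one scalar product and one sum of squares, with no auxiliary lemmas. In a separate section we give short proofs of their formulas for absorption probabilities and random sections, assuming no integral geometry.

## 1. The theorem

All cones are polyhedral and all faces are nonempty. The *angle* $\alpha(C)$ of a cone $C\subset\mathbb R^m$ is its standard Gaussian measure within its linear hull, so $\alpha(\{0\})=1$. The *polar cone* is
$$C^\circ=\{z:\langle z,y\rangle\le0\text{ for all }y\in C\}.$$
The *faces* of $C$ are the sets $C\cap z^\perp$ with $z\in C^\circ$. Such a face is generated by the generators of $C$ that are orthogonal to $z$, because a sum of nonpositive numbers vanishes only if each term does.

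The *normal cone* at a face $F$ is $N_F=C^\circ\cap F^\perp$, and the *conic intrinsic volumes* are
$$\upsilon_k(C)=\sum_{\dim F=k}\alpha(F)\,\alpha(N_F).$$
Like [KS], we use the textbook duality of faces (see [AL]): $F\mapsto N_F$ is a bijection from the $k$-faces of $C$ to the $(m-k)$-faces of $C^\circ$, and its inverse is the same map for $C^\circ$. Consequently
$$\upsilon_k(C^\circ)=\upsilon_{m-k}(C).\tag{1}$$

For $\sigma>0$ and $r=\sigma^2$, define three cones in $\mathbb R^n\times\mathbb R$:
$$
\begin{aligned}
C_n^\triangle(r)&=\operatorname{pos}\{(e_i,\sigma):1\le i\le n\},\\
C_n^\diamond(r)&=\operatorname{pos}\{(\pm e_i,\sigma):1\le i\le n\},\\
C_n^\square(r)&=\operatorname{pos}\{(\varepsilon,\sigma):\varepsilon\in\{-1,1\}^n\}.
\end{aligned}
$$
Let $\xi_0,\xi_1,\dots$ be independent standard normal variables. As in [KS], put
$$
\begin{aligned}
g_n^\triangle(r)&=\alpha(C_n^\triangle(r)),\\
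g_n^\diamond(r)&=\mathbb P\big(\xi_0\ge\sqrt r\,(|\xi_1|+\dots+|\xi_n|)\big),\\
g_n^\square(r)&=\mathbb P\big(\xi_0\ge\sqrt r\,\max(|\xi_1|,\dots,|\xi_n|)\big).
\end{aligned}
$$
Empty sums and maxima are $0$, and $\operatorname{pos}\emptyset=\{0\}$. Thus $g_0^\triangle=1$ and $g_0^\diamond=g_0^\square=\frac12$.

**Theorem 1** (Kabluchko–Seidel [KS, Theorem 2.4]). *Let $n\ge1$ and $r>0$. Then*
$$
\upsilon_k(C_n^\diamond(r))=
\begin{cases}
2^k\binom nk\,g_{n-k}^\square\big(\tfrac1r+k\big)\,g_k^\triangle(r),&0\le k\le n,\\[2pt]
g_n^\diamond(r),&k=n+1,
\end{cases}\tag{2}
$$
*and*
$$
\upsilon_k(C_n^\square(r))=
\begin{cases}
2^{n-k+1}\binom n{k-1}\,g_{k-1}^\square(r+n-k+1)\,g_{n-k+1}^\triangle\big(\tfrac1r\big),&1\le k\le n+1,\\[2pt]
g_n^\diamond\big(\tfrac1r\big),&k=0.
\end{cases}\tag{3}
$$

## 2. Previous work and what is new

The proof in [KS] starts from the cone over the cube. It rests on four auxiliary results, namely Propositions 1.1 and 2.2 and Lemmas 5.2 and 5.3 there.

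Kabluchko and Schange [KSc] recently determined the tangent and normal cones of boxes and crosspolytopes in all spaces of constant curvature. The spherical case contains the normal angles needed for Theorem 1, and so gives a second route to it. Their main tool is a formula for the Gram matrix of the facet normals in the Riemannian metric of the Klein model. I know of no other proof of Theorem 1.

Two ingredients of our proof have precedents.

- Díaz, Junca, Rincón and Velasco [DJRV, Lemma 3.1] describe, by generators, the polar, the faces and the normal cones of the cone over a weighted crosspolytope. They use this to compute projections and to estimate intrinsic volumes by simulation. Our enumeration of faces is essentially theirs.
- Our evaluation of the normal angle is a conic version of the computation of the external angles of the crosspolytope by Betke and Henk [BH].

**What is new** is the short proof of Theorem 1 in Section 3. The formulas themselves are those of [KS].

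The proof rests on one observation. If a cone is given by generators, then its faces are given by generators and its normal cones by inequalities. In Theorem 1, $g^\triangle$ is defined by generators and $g^\square$ by inequalities. So if we start from $C_n^\diamond$ and leave its normal cones in inequality form, both factors appear exactly as they are defined. No tangent cones, lineality spaces, facet normals or Gram matrices are needed.

Section 4 is not used in the proof of Theorem 1. It treats the two principal applications in [KS], and replaces the several pages of [KS, §5.3] by a short argument.

## 3. Proof of Theorem 1

Let $K=C_n^\diamond(r)$, with generators $v_i^\pm=(\pm e_i,\sigma)$. Write the vectors of $\mathbb R^{n+1}$ as $z=(x,-s/\sigma)$, where $x\in\mathbb R^n$ and $s\in\mathbb R$. Then
$$\langle z,v_i^\pm\rangle=\pm x_i-s.\tag{4}$$

*The polar cone.* By (4), $K^\circ=\{z:\max_i|x_i|\le s\}$. This is the cone over $[-1,1]^n\times\{-1/\sigma\}$, so $K^\circ=-C_n^\square(1/r)$. By (1), formula (3) is therefore (2) with $(k,r)$ replaced by $(n+1-k,1/r)$. It remains to prove (2).

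*The faces.* A nonzero $z\in K^\circ$ has $s>0$. By (4), it is orthogonal to at most one vector from each pair $v_i^+,v_i^-$. Every such selection occurs, as we see by taking $x_i\in\{s,-s,0\}$, and every such selection is linearly independent. Hence $K$ has $2^k\binom nk$ faces of dimension $k$, for $0\le k\le n$. Signed permutations of the first $n$ coordinates preserve $K$ and carry each of these faces to
$$F=\operatorname{pos}\{v_1^+,\dots,v_k^+\}.$$
This is $C_k^\triangle(r)$ with $n-k$ zero coordinates inserted, so $\alpha(F)=g_k^\triangle(r)$.

*The normal cone.* By (4), $F^\perp=\{z:x_1=\dots=x_k=s\}$. On this subspace,
$$\|z\|^2=\rho s^2+x_{k+1}^2+\dots+x_n^2,\qquad \rho=\tfrac1r+k.\tag{5}$$
So $t=\sqrt\rho\,s$ and $x_{k+1},\dots,x_n$ are orthonormal coordinates on $F^\perp$. In these coordinates,
$$N_F=K^\circ\cap F^\perp=\Big\{t\ge\sqrt\rho\,\max_{j>k}|x_j|\Big\}.$$
Hence $\alpha(N_F)=g_{n-k}^\square(\rho)$. Multiplying the number of faces by the two angles gives (2) for $k\le n$.

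Finally, $\operatorname{conv}\{\pm e_i\}$ is the unit ball of the $\ell_1$-norm, so $K=\{(y,h):h\ge\sigma\|y\|_1\}$. Thus $\upsilon_{n+1}(K)=\alpha(K)=g_n^\diamond(r)$. ∎

### Comparison with the original proof

Both proofs evaluate the sum that defines $\upsilon_k$, and both use (1). They differ in the work needed to identify the terms.

| Step | In [KS] | Here |
|---|---|---|
| Polar cone | Determine the facets of $C_n^\square$ and their normals (Proposition 2.2) | Read off from (4) |
| Angle of a face | Compare Gram matrices of $2^{k-1}$ generators (Lemma 5.3), then convert to inequalities (Proposition 1.1) | The face is $C_k^\triangle(r)$ by definition |
| Angle of a normal cone | Compute the tangent cone, split off its lineality space, take the polar, find generators, compare Gram matrices (Lemma 5.2) | Read off from (5) |

## 4. Absorption probabilities and random sections

The applications in [KS] use two further facts. The first is the conic Crofton formula, which is quoted there. The second is a correspondence between the faces of a polytope and those of a random section, whose proof is described there as "surprisingly difficult". We prove both.

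We use the following standard facts of convexity [R], where $\operatorname{ri}$ denotes relative interior.

- The relative interiors of the faces of a polyhedron partition it.
- If $B$ is convex and $A$ is linear, then $A(\operatorname{ri}B)=\operatorname{ri}(AB)$.
- If $B$ is convex and a subspace $L$ meets $\operatorname{ri}B$, then $\operatorname{ri}(B\cap L)=(\operatorname{ri}B)\cap L$.
- (Lagrange multipliers for linear constraints.) Let $F$ be a face of a cone $C$, let $L$ be a subspace, and let $y\in(\operatorname{ri}F)\cap L$. Then $y$ is the point of $C\cap L$ nearest to $Z$ if and only if $Z-y\in N_F+L^\perp$.

### The conic Crofton formula

This formula is classical; see [AL, Corollary 5.2]. As in [AL], we work face by face with Gaussian vectors, but we do not need the general kinematic formula.

Let $Z_1,Z_2,\dots$ be independent standard Gaussian vectors in $\mathbb R^m$, and put $L_l=\{Z_1,\dots,Z_l\}^\perp$. For $l\le m$, this is a uniform random subspace of codimension $l$. Set $\upsilon_k=0$ for $k\notin\{0,\dots,m\}$.

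**Lemma 2.** *Let $C\ne\{0\}$ be a cone in $\mathbb R^m$ containing no line, and let $\gamma_l=\mathbb P(C\cap L_l\ne\{0\})$. For every $l\ge0$,*
$$\gamma_l=2\sum_{i\ge0}\upsilon_{l+1+2i}(C),\qquad 1-\gamma_l=2\sum_{i\ge0}\upsilon_{l-1-2i}(C).$$

*Proof.* Let $y$ be the point of $C\cap L_l$ nearest to $Z_{l+1}$. We compute $\mathbb P(y\ne0)$ in two ways.

Let $E_+$ and $E_-$ be the events that $\langle Z_{l+1},\cdot\rangle$ takes a positive, respectively negative, value on $C\cap L_l$. They are equally likely, and $E_+=\{y\ne0\}$. The cone $C\cap L_l$ contains no line, and almost surely none of its finitely many extreme rays is orthogonal to $Z_{l+1}$. Up to null sets, therefore,
$$E_+\cup E_-=\{C\cap L_l\ne\{0\}\},\qquad E_+\cap E_-=\{C\cap L_{l+1}\ne\{0\}\}.$$
This gives $2\,\mathbb P(y\ne0)=\gamma_l+\gamma_{l+1}$.

Now fix a face $F\ne\{0\}$ of $C$ and put $V=\operatorname{lin}F$. If $\dim F\le l$, then almost surely $V\cap L_l=\{0\}$, so $y\notin\operatorname{ri}F$.

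Suppose that $\dim F>l$, and write $u',u''$ for the components of a vector $u$ in $V$ and $V^\perp$. By the multiplier rule, $y\in\operatorname{ri}F$ if and only if some vector $w=Z_{l+1}-\sum_{i\le l}\lambda_iZ_i$ satisfies
$$w'\perp Z_1',\dots,Z_l',\qquad w'\in\operatorname{ri}F,\qquad w''\in N_F.$$
Almost surely $Z_1',\dots,Z_{l+1}'$ are linearly independent. The first condition then determines $\lambda$ as a function of these vectors, and $w'$ is the Gram–Schmidt residual of $Z_{l+1}'$. So $w'$ is nonzero and its law is orthogonally invariant in $V$. Given the $Z_i'$, the vector $w''$ is a centred Gaussian in $V^\perp=\operatorname{lin}N_F$ with covariance $(1+\|\lambda\|^2)I$. Hence
$$\mathbb P(y\in\operatorname{ri}F)=\alpha(F)\,\alpha(N_F).$$

Summing over $F$ gives $\gamma_l+\gamma_{l+1}=2\sum_{k>l}\upsilon_k(C)$. Thus $\gamma_l-\gamma_{l+2}=2\upsilon_{l+1}(C)$. The first formula follows by telescoping, since $\gamma_l=0$ for $l\ge m$.

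For $l=0$ we have $\mathbb P(y=0)=\mathbb P(Z_1\in C^\circ)=\upsilon_0(C)$, so the $\upsilon_k(C)$ sum to $1$. Since $\gamma_0=1$, those of odd index sum to $\frac12$, and hence so do those of even index. This gives the second formula. ∎

### Absorption probabilities

**Corollary 3** ([KS, Theorems 3.2 and 3.3]). *Let $X,X_1,\dots,X_n$ be independent standard Gaussian vectors in $\mathbb R^d$, and let $\sigma>0$. Then*
$$\mathbb P\big(\sigma X\notin\operatorname{conv}\{\pm X_1,\dots,\pm X_n\}\big)=2\sum_{i\ge0}\upsilon_{d-1-2i}\big(C_n^\diamond(\sigma^2)\big),$$
$$\mathbb P\Big(\sigma X\notin\sum_{j=1}^n[-X_j,X_j]\Big)=2\sum_{i\ge0}\upsilon_{d-1-2i}\big(C_n^\square(\sigma^2)\big),$$
*where the intrinsic volumes are given by (2) and (3).*

*Proof.* Let $Q$ be the crosspolytope or the cube, respectively. We have $\sigma X=\sum_jq_jX_j$ for some $q\in Q$ exactly when the kernel of the Gaussian matrix $(X_1,\dots,X_n,-X)$ meets $Q\times\{\sigma\}$. Equivalently, the kernel contains a nonzero point of the cone over this set. Apply Lemma 2 with $m=n+1$ and $l=d$. ∎

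### Random sections

**Lemma 4** ([KS, Proposition 4.1]). *Let $P\subset\mathbb R^n$ be a polytope with $0$ in its interior, and let $L$ be a uniform random subspace of codimension $l\in\{1,\dots,n-1\}$. Almost surely, $B\mapsto B\cap L$ is a bijection from the faces of $P$ that meet $L$ to the faces of $P\cap L$, and it lowers dimension by $l$.*

*Proof.* Write $L=\ker A$, where $A$ is a standard Gaussian $l\times n$ matrix. Almost surely, for every face $G$ of $P$, the restriction of $A$ to $\operatorname{lin}G$ has maximal rank. That is, it is injective or onto $\mathbb R^l$.

Suppose that a proper face $B$ contains a point $x\in L$. Let $G\subset B$ be the face with $x\in\operatorname{ri}G$. Since $x\ne0$ and $Ax=0$, the map $A$ is not injective on $\operatorname{lin}G=\operatorname{aff}G+\mathbb Rx$. Hence $A(\operatorname{aff}G)=\mathbb R^l$, and
$$0\in A(\operatorname{ri}G)=\operatorname{int}(AG)\subset\operatorname{int}(AB)=A(\operatorname{ri}B).$$
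Thus $L$ meets $\operatorname{ri}B$, and $A$ maps $\operatorname{aff}B$ onto $\mathbb R^l$. Both statements also hold for $B=P$.

It follows that $B\cap L$ has dimension $\dim B-l$ and relative interior $(\operatorname{ri}B)\cap L$. It is a face of $P\cap L$, cut out by the same supporting functional as $B$. The sets $(\operatorname{ri}B)\cap L$ partition $P\cap L$, so every face of $P\cap L$ is obtained exactly once. ∎

For $-1/m<r\le0$, let $C_m^\triangle(r)$ denote, as in [KS], the cone generated by $m$ vectors with scalar products $r+\delta_{ij}$.

**Corollary 5** ([KS, Theorem 4.5]). *Let $L$ be as in Lemma 4, let $0\le j<n-l$, and put $d=j+l$. For a regular $n$-dimensional polytope $P$ centred at the origin, the expected number of $j$-faces of $P\cap L$ is*
$$
\begin{aligned}
&2^{n-d+1}\binom nd\sum_{i\ge0}\upsilon_{l+1+2i}\big(C_d^\square(n-d)\big)&&\text{for the cube},\\
&2\binom n{d+1}\sum_{i=l}^d\binom di&&\text{for the crosspolytope},\\
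&2\binom{n+1}{d+1}\sum_{i\ge0}\upsilon_{l+1+2i}\Big(C_{d+1}^\triangle\big(-\tfrac1{n+1}\big)\Big)&&\text{for the simplex}.
\end{aligned}
$$

*Proof.* A $d$-face $B$ lies in a hyperplane that misses $0$. So $\operatorname{pos}B$ contains no line, and $L$ meets $B$ exactly when $L\cap\operatorname{pos}B\ne\{0\}$. By Lemmas 4 and 2, the expectation equals
$$2\sum_{\dim B=d}\ \sum_{i\ge0}\upsilon_{l+1+2i}(\operatorname{pos}B).$$

The cube has $2^{n-d}\binom nd$ faces of dimension $d$. Up to symmetry, each is $[-1,1]^d\times\{1\}^{n-d}$, whose positive hull is isometric to $C_d^\square(n-d)$.

The crosspolytope has $2^{d+1}\binom n{d+1}$ such faces. Each generates an orthant of dimension $d+1$, for which the definition gives $\upsilon_k=2^{-d-1}\binom{d+1}k$. Pascal's rule gives $\sum_{i\ge0}\binom{d+1}{l+1+2i}=\sum_{i=l}^d\binom di$.

The simplex has $\binom{n+1}{d+1}$ such faces. Up to scaling and a linear isometry, its vertices are $e_i-\frac1{n+1}(e_1+\dots+e_{n+1})$, with scalar products $\delta_{ij}-\frac1{n+1}$. So each $d$-face generates a copy of $C_{d+1}^\triangle\big(-\frac1{n+1}\big)$. ∎

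## References

[AL] D. Amelunxen and M. Lotz, *Intrinsic volumes of polyhedral cones: a combinatorial perspective*, Discrete Comput. Geom. 58 (2017), 371–409.

[BH] U. Betke and M. Henk, *Intrinsic volumes and lattice points of crosspolytopes*, Monatsh. Math. 115 (1993), 27–33.

[DJRV] M. Díaz, M. Junca, F. Rincón and M. Velasco, *Compressed sensing of data with a known distribution*, arXiv:1603.05533 (2016).

[KS] Z. Kabluchko and H. Seidel, *Convex cones spanned by regular polytopes*, Adv. Geom. 22 (2022); arXiv:2006.09492. Numbering refers to the arXiv version.

[KSc] Z. Kabluchko and P. Schange, *Angles and volumes of simplices, boxes, and crosspolytopes in constant curvature*, arXiv:2609.21571 (2026).

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970, §§6, 18 and 28.
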